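# Gelfand–Cetlin fibres from a single double coset

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every fibre of the Gelfand–Cetlin system on a coadjoint orbit of $U(n)$ is an embedded isotropic submanifold, diffeomorphic to a two-stage free quotient of a compact Lie group. We give a short proof of this theorem. One change of variables separates the equations of the fibre and turns their solution set into a single double coset of a compact group. Smoothness, isotropy and the quotient description all follow from this.

## 1. The theorem

We use the standard inclusions $\mathbb C^1\subset\dots\subset\mathbb C^n$ and $U(1)\subset\dots\subset U(n)$, so that $U(k-1)$ is the stabilizer of the basis vector $e_k$ in $U(k)$. Write $u\cdot B=uBu^{-1}$, and let $B^{(k)}$ be the upper-left $k\times k$ corner of a matrix $B$. Block multiplication gives
$$(u\cdot B)^{(k)}=u\cdot B^{(k)}\qquad\text{for }u\in U(k).\tag{1}$$

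A coadjoint orbit of $U(n)$ is a conjugacy class $\mathcal O$ of Hermitian matrices, with symplectic form
$$\omega_B([X,B],[Y,B])=i\operatorname{tr}(B[X,Y]),\qquad X,Y\in\mathfrak u(n).$$
The Gelfand–Cetlin map of Guillemin and Sternberg [GS] sends $B\in\mathcal O$ to the spectra of all its corners.

Fix any orbit $\mathcal O$ and any $A\in\mathcal O$. Put $A_k=A^{(k)}$ and $\mathcal O_k=U(k)\cdot A_k$. The fibre through $A$ is
$$L=\{B\in\mathcal O : B^{(k)}\in\mathcal O_k\text{ for all }k\}.$$
Let $G_k$ be the centralizer of $A_k$ in $U(k)$. It is the product of the unitary groups of the eigenspaces of $A_k$. Set
$$G=G_1\times\dots\times G_n,\qquad H_k=G_k\cap G_{k+1},\qquad H=H_1\times\dots\times H_{n-1}.$$
The group $H\times G_n$ acts on $G$ from the right by
$$g*h=(g_1h_1,\ h_1^{-1}g_2h_2,\ \dots,\ h_{n-1}^{-1}g_nh_n).\tag{2}$$

**Theorem.**

1. *$L$ is a compact connected embedded submanifold of $\mathcal O$.*
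2. *$L$ is isotropic.*
3. *$H$ acts freely on $G$, the group $G_n$ acts freely on $G/H$, and the map $\Psi(g)=(g_1\cdots g_n)\cdot A$ induces a diffeomorphism*
$$(G/H)/G_n\;\cong\;L.$$
*Moreover, $g\mapsto g_1\cdots g_n$ induces a $G_n$-equivariant diffeomorphism from $G/H$ onto the submanifold $\widetilde L=\{u\in U(n):u\cdot A\in L\}$.*

This is the main theorem of Bouloc, Miranda and Zung [BMZ, Theorem 4.16 and Proposition 6.1], with the same groups and actions. To compare notation, write $A=CD_\lambda C^{-1}$ with $C$ unitary and $D_\lambda$ diagonal. Conjugation by $C$ takes their groups $G_k$, $H'_{k+1}$, $U_\lambda$ to our $G_k$, $H_k$, $G_n$. Their $\phi_k$ corresponds to our $g_k^{-1}$, and their $U(n)_\Lambda$ is $\widetilde LC$.

## 2. Earlier proofs, and what is new

Cho, Kim and Oh [CKO] proved (1) and (2) by building $L$ as a tower of bundles whose fibres are products of spheres. Independently, [BMZ] obtained the full theorem using flags of complex ellipsoids and a Lie groupoid, with a separate entry-by-entry computation for isotropy. Lane [La] obtained isotropic towers for multiplicity-free manifolds using symplectic contraction. Cho and Kim [CK] treated $SO(n)$. Carlson and Lane [CL] derived the quotient description, as a balanced product, from the tower of [CKO].

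The simplest previous route to the whole theorem that I know combines [CKO] and [CL]. Its construction of the quotient is the one presented in December 2026 by Choi and Kim [ChK, §2.3]. It has five stages.

- (a) Prove a transitivity lemma for two consecutive corners.
- (b) Introduce an intermediate space for each range of corners, and arrange these spaces in a triangular diagram of pullback bundles.
- (c) Identify this diagram with a second one, built from homogeneous spaces.
- (d) Iterate a lemma that trades a fibre product for a balanced product.
- (e) Prove isotropy by comparing symplectic forms along the tower.

**What is new is the proof.** We keep a form of (a), proved below by one use of Cramer's rule. Stages (b)–(d) are replaced by one substitution, which gives the double coset (4). This makes $\Psi$ a submersion onto $L$, after which (e) is a one-line trace identity. There is no induction on $n$, no intermediate space or tower, and no case analysis of coinciding eigenvalues. No result about Gelfand–Cetlin systems is quoted in the proof.

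Several ingredients are old.

- The content of our Lemma is the classical fact that $U(k)$-orbits are multiplicity free for $U(k-1)$; compare [CKO, Lemma 5.1] and [BMZ, Lemma 4.13].
- Formula (3) is the eigenvector–eigenvalue identity surveyed in [DPTZ].
- Products of centralizers of corners appear for regular corners in [KW], and in the language of ellipsoids in [BMZ].
- The trace identity is the one behind Thimm's method [Th].
- Passing between a sequence of group elements and its partial products is familiar from Bott–Samelson varieties.

## 3. The proof

We use three textbook facts; see [Lee, Chapters 4–6 and 21] for background. All submanifolds are embedded.

- **(F1)** An orbit of a smooth action of a compact Lie group is a submanifold, and the orbit map is a submersion onto it.
- **(F2)** The quotient by a free smooth action of a compact Lie group is a manifold, and the quotient map is a principal bundle.
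- **(F3)** Let $\pi:M\to N$ be a surjective submersion and $S\subset N$. If $\pi^{-1}(S)$ is a submanifold, then so is $S$, and $\pi^{-1}(S)\to S$ is a submersion.

For (F3), note that $\pi^{-1}(S)$ is a union of fibres, so every local section $\sigma$ of $\pi$ is transverse to it. Locally $S=\sigma^{-1}(\pi^{-1}(S))$, so $S$ is a submanifold. The sections restrict to local sections over $S$, which gives the last claim.

**Lemma.** *Let $2\le k\le n$ and $u\in U(k)$. Then $(u\cdot A_k)^{(k-1)}=A_{k-1}$ if and only if $u\in G_{k-1}G_k$.*

*Proof.* "If" follows from (1). For the converse, let $P_\mu$ be the orthogonal projections onto the eigenspaces of $A_k$, and put $v=u^{-1}e_k$. The spectral theorem and Cramer's rule give, for any $u\in U(k)$,
$$\sum_\mu\frac{|P_\mu v|^2}{z-\mu}=e_k^*(z-u\cdot A_k)^{-1}e_k=\frac{\det\big(z-(u\cdot A_k)^{(k-1)}\big)}{\det(z-A_k)}.\tag{3}$$
By hypothesis, the right side is the same as for $u=1$. Comparing residues gives $|P_\mu v|=|P_\mu e_k|$ for all $\mu$, so $bv=e_k$ for some $b\in G_k$. Then $a=ub^{-1}$ fixes $e_k$, so $a\in U(k-1)$. Taking corners in $a\cdot A_k=u\cdot A_k$ gives $a\cdot A_{k-1}=A_{k-1}$. Thus $u=ab\in G_{k-1}G_k$. ∎

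### Step 1. The double coset

Let $K=U(1)\times\dots\times U(n)$, and define
$$\Pi:K\to\mathcal O_1\times\dots\times\mathcal O_n,\qquad \Pi(u)=\big((u_1\cdots u_k)\cdot A_k\big)_{k=1}^n.$$
This is the diffeomorphism $u\mapsto(u_1\cdots u_k)_k$ of $K$ followed by a product of orbit maps. Hence it is a surjective submersion.

Identify a Hermitian matrix with the list of its corners, by the linear embedding $B\mapsto(B^{(1)},\dots,B^{(n)})$. Then $L$ is the set of lists in $\mathcal O_1\times\dots\times\mathcal O_n$ in which each entry is the corner of the next. By (1), this condition on entries $k-1$ and $k$ of $\Pi(u)$ reads
$$(u_1\cdots u_{k-1})\cdot(u_k\cdot A_k)^{(k-1)}=(u_1\cdots u_{k-1})\cdot A_{k-1}.$$
The common factor cancels, leaving a condition on $u_k$ alone. By the Lemma, that condition is $u_k\in G_{k-1}G_k$. There is no condition on $u_1\in U(1)=G_1$. Therefore
$$\boxed{\ \Pi^{-1}(L)=G_1\times G_1G_2\times\dots\times G_{n-1}G_n=G^-G\ }\tag{4}$$
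where $G^-=\{1\}\times G_1\times\dots\times G_{n-1}$ is a closed subgroup of $K$.

### Step 2. Smoothness

The double coset $G^-G$ is an orbit of the compact group $G^-\times G$, acting on $K$ by left and right translations. By (F1) and (F3), $L$ is a submanifold, and $(a,b)\mapsto\Pi(ab)$ is a surjective submersion $G^-\times G\to L$. Our identification was a linear embedding, so $L$ is also a submanifold of the space of Hermitian $n\times n$ matrices, and hence of $\mathcal O$.

The map $\Psi$ is the restriction of $\Pi$ to $G\subset G^-G$, so it takes values in $L$. For $a=(1,a_1,\dots,a_{n-1})\in G^-$ and $b\in G$, the point $\Pi(ab)$ of $L$ is the matrix
$$(b_1\,a_1b_2\cdots a_{n-1}b_n)\cdot A=\Psi(b_1a_1,\dots,b_{n-1}a_{n-1},b_n).$$
A surjective submersion onto $L$ thus factors smoothly through $\Psi$. Hence **$\Psi:G\to L$ is a surjective submersion.** Since $G$ is compact and connected, so is $L$. This proves part 1.

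### Step 3. Isotropy

Differentiating $\Psi$ at the identity shows that $T_AL$ is spanned by the vectors $[X,A]$ with $X\in\operatorname{Lie}G_k$, $1\le k\le n$. Take $X\in\operatorname{Lie}G_j$ and $Y\in\operatorname{Lie}G_k$ with $j\le k$. Both matrices vanish outside the $k\times k$ corner, and $Y$ commutes with $A_k$. So
$$\operatorname{tr}(A[X,Y])=\operatorname{tr}(A_k[X,Y])=\operatorname{tr}([Y,A_k]X)=0.$$
Thus $\omega$ vanishes on $T_AL$. Any point of $L$ could have been chosen as $A$, so $L$ is isotropic. This proves part 2.

### Step 4. The quotient

For $g\in G$, write $p_k=g_1\cdots g_k$, with $p_0=1$. The action (2) replaces each $p_k$ by $p_kh_k$. It is therefore free, and it preserves $\Psi(g)=p_n\cdot A$. In particular, $H$ acts freely on $G$ and $G_n$ acts freely on $G/H$.

Since $\Pi(g)$ is the list of corners of $\Psi(g)$, and $g_k$ fixes $A_k$, we have
$$\Psi(g)^{(k)}=p_k\cdot A_k=p_{k-1}\cdot A_k.$$
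Suppose $\Psi(g')=\Psi(g)$, and put $h_k=p_k^{-1}p'_k\in U(k)$. Comparing corners of size $k$ gives $h_k\in G_k$. For $k<n$, comparing corners of size $k+1$ gives $h_k\in G_{k+1}$. So $h\in H\times G_n$ and $g'=g*h$.

By (F2), $\Psi$ therefore induces a bijective submersion $(G/H)/G_n\to L$, which is a diffeomorphism.

Finally, $\widetilde L$ is the restriction to $L$ of the principal $G_n$-bundle $U(n)\to\mathcal O$. The map $G/H\to\widetilde L$, $[g]\mapsto p_n$, is a morphism of principal $G_n$-bundles over $L$, hence a diffeomorphism. This proves part 3 and completes the proof of the Theorem. ∎

## 4. Consequences

The results in this section are known. We include them to show that the dimension formula, the explicit examples of [BMZ] and the orthogonal case need no further machinery.

### Dimensions

Let $E_k(\mu)=\ker(A_k-\mu)\subset\mathbb C^k$ and $m_k(\mu)=\dim E_k(\mu)$. By (1), $H_{k-1}$ is the stabilizer of $e_k$ in $G_k$. Hence
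$$G_k=\prod_\mu U\big(E_k(\mu)\big),\qquad H_{k-1}=\prod_\mu U\big(E_k(\mu)\cap\mathbb C^{k-1}\big),\tag{5}$$
where $U(E)$ acts as the identity on $E^\perp$.

The space $E_k(\mu)\cap\mathbb C^{k-1}$ lies in $E_{k-1}(\mu)$. We claim that its dimension is $\min(m_{k-1}(\mu),m_k(\mu))$. Apply (3) with $u=1$.

- If $P_\mu e_k\neq0$, the dimension is $m_k(\mu)-1$. This equals $m_{k-1}(\mu)$, because (3) has a simple pole at $\mu$.
- If $P_\mu e_k=0$, the dimension is $m_k(\mu)$. This is at most $m_{k-1}(\mu)$, because (3) has no pole at $\mu$.

So the eigenspaces $E_{k-1}(\mu)$ and $E_k(\mu)$ are nested, and the $\mu$-factor of $H_{k-1}$ is the unitary group of the smaller one.

**Corollary 1** ([CKO]; [BMZ, Proposition 5.3]). *Let $s_k$ be the sum of $m_k(\mu)$ over all $\mu$ with $m_k(\mu)=m_{k+1}(\mu)$. On every orbit, generic or not,*
$$\dim L=\tfrac12\dim\mathcal O-\sum_{k=1}^{n-1}s_k.$$
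*In particular, $L$ is Lagrangian if and only if no eigenvalue has the same positive multiplicity in two consecutive corners.*

*Proof.* Put $c_k=\sum_\mu\binom{m_k(\mu)}2$. Then $c_1=0$ and $\dim G_k=k+2c_k$. Cauchy interlacing gives $|m_k(\mu)-m_{k+1}(\mu)|\le1$. For nonnegative integers with $|a-b|\le1$, the number $\min(a,b)^2-\binom a2-\binom b2$ equals $a$ if $a=b$, and $0$ otherwise. Hence $\dim H_k=c_k+c_{k+1}+s_k$, and the sum below telescopes:
$$\dim L=\sum_{k=1}^{n-1}(\dim G_k-\dim H_k)=\binom n2-c_n-\sum_{k=1}^{n-1}s_k.$$
Finally, $\dim\mathcal O=n^2-\dim G_n=2\binom n2-2c_n$. ∎

### Products and diamonds

A *chain* is an eigenvalue $\mu$ together with a maximal interval of indices $k$ on which $m_k(\mu)>0$.

**Corollary 2** ([BMZ, §5]; [CL]). *The fibre $L$ is diffeomorphic to a product with one factor for each chain. If the multiplicities along a chain weakly increase to $l$ and then weakly decrease, its factor is $U(l)/U(r)$. Here $r=m_n(\mu)$ if the chain contains the index $n$, and $r=0$ otherwise.*

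*Proof.* By (5), the groups and the action (2) split as products over the chains. Within a chain, consecutive unitary groups are nested, and (2) forms their balanced product over the smaller one. For $a\le b$, multiplication gives
$$U(a)\times_{U(a)}U(b)\cong U(b)\cong U(b)\times_{U(a)}U(a),$$
compatibly with the outer left and right actions. Cancelling from both ends of the chain towards its maximum leaves $U(l)$. The remaining action of $G_n$ is right multiplication by $U(r)$. ∎

On a generic orbit we have $r\le1$. As manifolds, $U(l)\cong SU(l)\times S^1$ and $U(l)/U(1)\cong SU(l)$. Suppose that every chain of length greater than one is a *diamond*, with multiplicities $1,2,\dots,l_i,\dots,2,1$ for $i=1,\dots,q$. The two corollaries then show that $L$ is Lagrangian and that
$$L\cong SU(l_1)\times\dots\times SU(l_q)\times\mathbb T^d,\qquad d=\binom n2-\sum_{i=1}^q(l_i^2-1).$$
For $n=3$, the diamond $1,2,1$ gives the Lagrangian sphere $S^3$.

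### Orthogonal groups

**Corollary 3** ([CK]). *Every Gelfand–Cetlin fibre in a coadjoint orbit of $SO(n)$ is an embedded isotropic submanifold.*

*Proof.* Repeat §3 with $O(k)$ in place of $U(k)$ and with $A$ real skew-symmetric. The symplectic form is again a constant multiple of $\operatorname{tr}(A[X,Y])$.

Only the choice of $b$ in the Lemma needs comment. The matrix $A_k$ is normal, so (3) holds with imaginary eigenvalues $\mu$. It shows that $v$ and $e_k$ have components of equal length in each real subspace $W_t=\ker(A_k^2+t^2)$, $t\ge0$. The centralizer is $G_k=O(W_0)\times\prod_{t>0}U(W_t)$, where $W_t$ has complex structure $A_k/t$. Each factor is transitive on spheres, so $b$ exists.

Steps 1–3 now apply unchanged, except for connectedness. They show that the set $\{B: B^{(k)}\in O(k)\cdot A_k\text{ for all }k\}$ is an isotropic submanifold. The $SO(n)$ fibre through $A$ is its subset on which $B^{(k)}\in SO(k)\cdot A_k$ for all $k$. This subset is open and closed, because $SO(k)\cdot A_k$ is a connected component of $O(k)\cdot A_k$. ∎
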